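# Uniform Asymptotics in the bi-Yang–Baxter Sigma Model at Finite Deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-charge expansion of the $SU(2)$ bi-Yang–Baxter model has been computed to high order in the coupling, but only to first order in the deformation. We derive it to all orders in the coupling and exactly in both deformation parameters. Each coefficient is a polynomial in the deformation, generated by the modified KdV hierarchy with odd zeta values as times. Starting from the Bethe ansatz equation, we prove an error bound that is uniform over the whole two-parameter family, including the principal chiral model. The known first-order term turns out to be a redefinition of the coupling, and the deformation first affects the energy at second order. We also identify the Borel sums of the double-scaled series.

## 1 Introduction

At large charge density an asymptotically free theory is weakly coupled. If the theory is also integrable, its energy density $e(\rho)$ follows from a linear thermodynamic Bethe ansatz (TBA) equation [2]. Volin's method [3] turns this equation into long perturbative series. For the $SU(2)$ principal chiral model (PCM) these series and their non-perturbative completion are known in detail [4–6].

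The bi-Yang–Baxter (bYB) model [7], equivalent to Fateev's SS model [8, 9], deforms the PCM by two renormalization-group (RG) invariants $p_1,p_2\geq1$. Ashwinkumar, Orlando, Reffert and Sberveglieri [1] expanded $e(\rho)$ with $p_i/B$ fixed and large, where $B$ is the Fermi rapidity, keeping the first order in $1/p_i$.

Here we remove the restriction to small deformation. Let $\nu_\pm=\frac12|p_1^{-1}\pm p_2^{-1}|$, and define the coupling $\alpha>\nu_+$ by

$$
\frac{\nu_+\operatorname{artanh}(\nu_+/\alpha)-\nu_-\operatorname{artanh}(\nu_-/\alpha)}{\nu_+^2-\nu_-^2}-\frac12\log\alpha=\log\Big(4\sqrt{\frac{2\pi}{\mathrm e}}\,\frac\rho m\Big). \tag{1.1}
$$

Here $m$ is the mass gap, and a limit is understood if $\nu_+=\nu_-$. The deformation is measured by

$$
s=\frac{\nu_+^2+\nu_-^2}{\alpha^2},\qquad r=\frac{\nu_+^2\nu_-^2}{\alpha^4},\qquad \Pi=1-s+r. \tag{1.2}
$$

Small $\alpha$ requires large $p_i$, but $s$ and $r$ may be of order one.

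**Main result.** *There are polynomials $\varphi_n(s,r)$ with coefficients in $\mathbb Q[\zeta(3),\zeta(5),\dots]$, given by an explicit recursion, such that for every $N$, as $\alpha\to0$,*

$$
e(\rho)=\frac\pi2\rho^2\alpha\Big(1+\sum_{n=1}^{N-1}\varphi_n(s,r)\,\alpha^n+O(\alpha^N)\Big), \tag{1.3}
$$

*uniformly in $p_1,p_2\in[1,\infty]$. The first three are*

$$
\begin{aligned}
\varphi_1&=\frac\Pi2,\qquad\qquad \varphi_2=\frac{\Pi}{12}(3+3s-13r),\\
\varphi_3&=\frac{\Pi}{48}\big(15+2s+15s^2+46r-158sr+191r^2\big)\\
&\quad-\frac{\zeta(3)\,\Pi}{32}\big(3+2s+3s^2+6r-30sr+35r^2\big).
\end{aligned}\tag{1.4}
$$

A parametric version, Eq. (3.9), has a uniform error $O(B^{-N})$ and does not need $p_i$ to be large.

Equations (1.1)–(1.3) are even in each $1/p_i$, so at fixed $\rho/m$ there is no first-order correction. We recover the first-order series of [1] from the PCM series by a change of coupling. We also show that, at fixed $B/p_i$ and $p_1/p_2$, the parametric series are Borel summable along the imaginary directions. Their sums are expansions in pure exponentials, of the type found by Fateev. This explains how such expansions are related to a divergent perturbative series, a question raised in [1].

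Several limits were known before. Fateev [8] solved the TBA at fixed $p_i$ and matched it to the sigma model in a scaling limit. For the sausage and the deformed $O(N)$ models, which include $p_1=p_2$, the scaling limit and its first correction are in [10, 11]. Balog and Forgács [12] treated $p_1=\infty$ at fixed $p_2$ and observed that their expansion has no limit as $p_2\to\infty$. Sobko [13] recently proved that only odd zeta values occur in the formal series of a related undeformed model. We know of no earlier all-orders formula that is exact in the deformation, and of no uniform error bound.

Our tools are classical. The differential equations in $B$ go back to Krein [14] and were developed for the TBA in [6] and the works cited there. We combine them with small-norm Riemann–Hilbert analysis [15] and the dressing method [16]; see [17] for a related use of the latter. The new step is to recognize that the one-loop RG flow solves the small-frequency part of the TBA exactly, and that the rest of the kernel acts on this solution as a modified KdV (mKdV) flow. The TBA equation itself is our starting point and is not derived.

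Section 2 recasts the TBA as a Riemann–Hilbert problem, and Section 3 proves the main result. Section 4 treats Borel summation. Section 5 compares with known limits, and Section 6 lists open questions. Appendix A solves the model problem and Appendix B computes the first coefficients.

## 2 The bi-Yang–Baxter model at finite density

### 2.1 TBA and RG

In the charge sector studied in [1], the rapidity density obeys

$$
T_B\chi\equiv\chi(\theta)-\int_{-B}^BK(\theta-\theta')\chi(\theta')\,d\theta'=m\cosh\theta, \tag{2.1}
$$

with $\rho=\int_{-B}^B\frac{d\theta}{2\pi}\chi$ and $e=m\int_{-B}^B\frac{d\theta}{2\pi}\chi\cosh\theta$. The kernel is given by

$$
1-\widetilde K(\omega)=\frac12\tanh\frac{\pi\omega}2\Big(\coth\frac{\pi p_1\omega}2+\coth\frac{\pi p_2\omega}2\Big)=\frac1{G_+(\omega)G_+(-\omega)}. \tag{2.2}
$$

This symbol lies between $\tanh(\pi|\omega|/2)$ and $1$. Hence $T_B$ is invertible, and $K$ depends continuously, in the supremum norm, on $(1/p_1,1/p_2)\in[0,1]^2$. Quantities at fixed $B$ are therefore uniformly bounded, and it suffices to prove uniform estimates for finite $p_i$.

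Put $P=p_1+p_2$, $z_i=p_i\kappa/2$ and $z=z_1+z_2$. The Wiener–Hopf factor [1, 8] is

$$
\begin{aligned}
g(\kappa)&\equiv G_+(i\kappa)=g_0(\kappa)\,\frac{2^\kappa\,\Gamma(1+\kappa/2)^2}{\Gamma(1+\kappa)},\\
g_0(\kappa)&=\frac1{\sqrt{\nu_+}}\Big(\frac{p_1}P\Big)^{z_1}\Big(\frac{p_2}P\Big)^{z_2}\frac{\Gamma(1+z)}{\Gamma(1+z_1)\Gamma(1+z_2)}
=\sqrt{\frac2{\pi\kappa}}\,\frac{\Gamma^*(z)}{\Gamma^*(z_1)\Gamma^*(z_2)},
\end{aligned}\tag{2.3}
$$

where $\Gamma^*(z)=\Gamma(1+z)/(\sqrt{2\pi z}\,z^z\mathrm e^{-z})$.

Define $L_0(b)$ and two derived functions by

$$
L_0'=(1-\nu_+^2L_0^2)(1-\nu_-^2L_0^2),\quad L_0(0)=0,\qquad Z_0=\sqrt{L_0},\qquad v_0=Z_0'/Z_0 . \tag{2.4}
$$

With $\alpha=1/L_0$ and $(\eta\pm\zeta)^2=-\nu_\pm^2/\alpha^2$, this is the one-loop flow of the bYB model with deformation parameters $\eta,\zeta$ [19]. (This identification differs by a factor $\pi$ from Eq. (2.7) of [1]; nothing below uses it.) The first term of (1.1) is the value of $b$ at which $L_0=1/\alpha$.

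Let $\mathcal A_n$ be the set of functions $L_0^{-n}F(s,r)$, where $F$ is a polynomial over $\mathbb Q[\zeta(3),\zeta(5),\dots]$ and $s,r$ are evaluated at $\alpha=1/L_0$. These functions are $O(L_0^{-n})$. We have $v_0=\Pi/(2L_0)$, and $\partial_b=\Pi\,d/dL_0$ maps $\mathcal A_n$ to $\Pi\mathcal A_{n+1}$.

Give $v_0^{(j)}$ *weight* $j+1$. A differential polynomial in $v_0$ of weight $n\ge1$ then lies in $\Pi\mathcal A_n$. It is also uniformly $O(b^{-n})$, as shown in Appendix A.

### 2.2 Differential equations in $B$

Let $\psi(\kappa)$ be the vector $(T_B^{-1}\cosh\kappa\theta,\;T_B^{-1}\sinh\kappa\theta)^T$ evaluated at $\theta=B$. Let $k=T_B^{-1}K(\cdot-B)$ and $v=2k(-B)$.

For $F=T_B^{-1}\mathrm e^{\kappa\theta}$, differentiating the integral equation gives $(\partial_\theta+\partial_B)F=\kappa F+2k(-\theta)F(-B)$. In terms of Pauli matrices,

$$
\psi'=(\kappa\sigma_1+v\sigma_3)\psi . \tag{2.5}
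$$

The dressed charge $Z=\psi_1|_{\kappa=0}$ thus satisfies $v=Z'/Z$. Both components of $\psi$ are positive for $\kappa,B>0$. The observables are given by [6, Sec. 2.1]

$$
\rho=\frac m\pi Z\,\psi_2(1),\qquad e'=\frac{m^2}\pi\psi_1(1)^2 . \tag{2.6}
$$

So the problem reduces to finding $Z(B)$.

### 2.3 The Riemann–Hilbert problem

Consider the measure $\mu=\delta_B+k(\theta)\,d\theta$ on $[-B,B]$. Since $T_B$ is symmetric, $\psi=\int(\cosh\kappa\theta,\sinh\kappa\theta)^Td\mu$. Extend $k$ to the real line by $k=K*\mu$, so that $\mu-K*\mu=\delta_B-k\,1_{|\theta|>B}$. The Fourier transform of this identity is, for imaginary $\kappa$,

$$
2\psi(\kappa)=g(\kappa)\,\sigma_3f(-\kappa)+g(-\kappa)\,f(\kappa), \tag{2.7}
$$

where

$$
f(\kappa)=g(\kappa)\left[\mathrm e^{-\kappa B}\binom{1}{-1}-\int_B^\infty \mathrm e^{-\kappa\theta}\binom{k(-\theta)+k(\theta)}{k(-\theta)-k(\theta)}d\theta\right]
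$$

is analytic for $\operatorname{Re}\kappa>0$. Equation (2.7) continues $f$ to the plane minus the negative real axis.

Let $\Sigma$ consist of the four rays $\arg\kappa=\pm\pi/4,\pm3\pi/4$. Define a $2\times2$ matrix by its columns:

$$
\Psi=\begin{cases}\big(2\psi(\kappa)/g(\kappa),\ f(\kappa)\big)&\text{in the right sector},\\ \big(\sigma_3f(-\kappa),\ f(\kappa)\big)&\text{in the upper and lower (“middle”) sectors}.\end{cases}
$$

In the left sector set $\Psi(\kappa)=\sigma_3\Psi(-\kappa)\sigma_1$. Then $Y=\Psi\mathrm e^{-\kappa B\sigma_3}$ is analytic off $\Sigma$ and bounded at $0$. By (2.7) its jump is

$$
Y_{\rm right}=Y_{\rm mid}\begin{pmatrix}1&0\\ \tau\,\mathrm e^{-2\kappa B}&1\end{pmatrix},\qquad\tau(\kappa)=\frac{g(-\kappa)}{g(\kappa)} . \tag{2.8}
$$

Away from the negative axis $g\to1$ at infinity. For $\operatorname{Re}\kappa\geq0$ we have $2\psi\mathrm e^{-\kappa B}=(1,1)^T+\mathrm e^{-2\kappa B}(1,-1)^T+O(1/\kappa)$. The second term decays in the right sector and cancels in the middle ones. Hence $Y\to\sigma_1+\sigma_3$ at infinity, and Liouville's theorem gives $\det Y=-2$. Together with (2.7) at $\kappa=0$ this yields

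$$
Y_{\rm mid}(0)=\big(Z/g(0)\big)^{\sigma_3}(\sigma_1+\sigma_3). \tag{2.9}
$$

## 3 Perturbative expansion for finite deformations

### 3.1 The kernel and the model problem

From now on $b=B+\log2$. With $\tau_0=g_0(-\kappa)/g_0(\kappa)$, the jump factorizes as $\tau\mathrm e^{-2\kappa B}=\tau_0\mathrm e^{-2\kappa b}\,\Xi(\kappa)$, where

$$
\Xi(\kappa)=4^\kappa\,\frac\kappa2\cot\frac{\pi\kappa}2\;\frac{\Gamma(\frac{1+\kappa}2)^2}{\Gamma(1+\frac\kappa2)^2}=\exp\Big(-2\sum_{n=3,5,\dots}t_n\kappa^n\Big),\qquad t_n=(1-2^{1-n})\frac{\zeta(n)}n . \tag{3.1}
$$

The series converges for $|\kappa|<1$. All dependence on the deformation is in $\tau_0$. Whereas [1] expands $g_0$ by Stirling's formula, we keep $\tau_0$ exact and expand $\Xi$.

Consider the model system $\psi'=(\kappa\sigma_1+v_0\sigma_3)\psi$, with $v_0$ from (2.4). Appendix A solves it exactly. Its regular solution $\psi_0$ and its decaying solution $f_0$ satisfy (2.7) with $g_0$ in place of $g$. The matrix $Y_0$ built from them has all the properties in Section 2.3, with $(\tau,B,Z)$ replaced by $(\tau_0,b,Z_0)$. Moreover, on the rays $\arg\kappa=\pm\pi/4$,

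$$
|\tau_0|\le C,\qquad|f_0|^2\le C\Big(1+\frac1{|\kappa|b}\Big)\mathrm e^{-2b\operatorname{Re}\kappa}, \tag{3.2}
$$

with $C$ independent of $b,p_1,p_2$.

The ratio $R=YY_0^{-1}$ tends to $1$ at infinity and obeys $R(-\kappa)=\sigma_3R(\kappa)\sigma_3$. Its jump is $R_{\rm right}=R_{\rm mid}(1+W)$, where

$$
W=\tfrac12(\Xi-1)\,\tau_0\;f_0\,(-f_{0,2},\,f_{0,1}).
$$

Write $R=1+R_1/\kappa+\dots$ at infinity. As $\kappa\to+\infty$, (2.5) gives $\psi_1/\psi_2=1+v/\kappa+\dots$, and likewise for the model. Combining this with (2.9),

$$
R(0)=(Z/Z_0)^{\sigma_3},\qquad (R_1)_{12}-(R_1)_{21}=v-v_0 . \tag{3.3}
$$

Rescale $X=b\kappa$, which leaves $\Sigma$ fixed. On the right rays $|\Xi|\le C4^{|\kappa|}$. Taylor expansion of $\Xi$ and (3.2) give, for large $b$,

$$
W=\sum_{3\le n<N}W_n+\widehat W_N,\qquad|W_n|\le C_nb^{-n}|X|^2\mathrm e^{-|X|},\qquad|\widehat W_N|\le C_Nb^{-N}|X|^2\mathrm e^{-|X|}. \tag{3.4}
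$$

The same bounds hold on the left rays by symmetry.

Orient $\Sigma$ so that the middle sectors lie on its minus side. Liouville's theorem gives

$$
R(X)=1+\frac1{2\pi i}\int_\Sigma\frac{R_-(X')W(X')}{X'-X}\,dX'.
$$

The Cauchy operator is bounded on $L^2(\Sigma)$, so for large $b$ this equation is solved by its Neumann series. By (3.4), a term containing $W_{n_1},\dots,W_{n_j}$ contributes $O(b^{-n_1-\dots-n_j})$ to $R(0)$ and to $bR_1$. Collect the terms of total order $n$ in $\log Z$ into $\ell_n$. Then, uniformly in $p_1,p_2$,

$$
\log Z=\log Z_0+\sum_{3\le n<N}\ell_n(b)+O(b^{-N}). \tag{3.5}
$$

In the same way $v$ has an expansion with error $O(b^{-N-1})$.

### 3.2 Odd zeta values as mKdV times

To evaluate the $\ell_n$, treat $t_3,t_5,\dots$ as formal variables. The Neumann series defines $R$ as a power series in them, and (3.3) defines $Z$ and $v$. The term $\ell_n$ is the part of $\log Z$ of degree $n$, where $t_j$ has degree $j$.

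The matrix $\Psi=RY_0\exp[(\kappa b+\sum t_n\kappa^n)\sigma_3]$ has jumps independent of $b$ and of the $t_n$. Its logarithmic derivatives are therefore entire in $\kappa$. They grow polynomially, so they are polynomials:

$$
\Psi'\Psi^{-1}=\kappa\sigma_1+v\sigma_3,\qquad\partial_{t_n}\Psi\,\Psi^{-1}=(\kappa^nM)_+,\qquad M=\Psi\sigma_3\Psi^{-1}=\sigma_1+O(1/\kappa).
$$

Here $(\cdot)_+$ denotes the polynomial part at infinity.

We have $M'=[\kappa\sigma_1+v\sigma_3,M]$ and $M^2=1$. Write $M_{11}=\mathcal P$, $M_{12}=\mathsf a-\mathsf c$ and $M_{21}=\mathsf a+\mathsf c$. Then $\mathcal P'=2\kappa\mathsf c$, $\mathsf c'=2\kappa\mathcal P-2v\mathsf a$ and $\mathsf a^2=1-\mathcal P^2+\mathsf c^2$. Hence

$$
\mathcal P=\frac{\mathcal P''}{4\kappa^2}+\frac v\kappa\sqrt{1-\mathcal P^2+\frac{\mathcal P'^2}{4\kappa^2}},\qquad\mathcal P=\sum_{n\text{ odd}}\mathcal P_n[v]\,\kappa^{-n}. \tag{3.6}
$$

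This recursion makes $\mathcal P_n$ a differential polynomial of weight $n$ with rational coefficients. It starts with $\mathcal P_1=v$ and $\mathcal P_3=\frac14v''-\frac12v^3$.

Evaluating the logarithmic derivatives at $\kappa=0$ with (2.9) gives $v=Z'/Z$ and

$$
\partial_{t_n}\log Z=\mathcal P_n[v],\qquad Z\big|_{t=0}=Z_0 . \tag{3.7}
$$

This is the potential mKdV hierarchy, with the one-loop RG trajectory as initial condition. Applying (3.7) repeatedly gives every Taylor coefficient in the $t_n$. Thus $\ell_n$ is a differential polynomial in $v_0$ of weight $n$. For example,

$$
\log Z=\log Z_0+\frac{\zeta(3)}{16}\big(v_0''-2v_0^3\big)+O(b^{-5}).
$$

### 3.3 Density and energy

The ratio $w=\psi_1/\psi_2$ satisfies $w'=\kappa(1-w^2)+2vw$. Its formal solution $\sum w_n\kappa^{-n}$ is given by

$$
w_0=1,\qquad2w_{n+1}=2vw_n-w_n'-\sum_{j=1}^nw_jw_{n+1-j}. \tag{3.8}
$$

At $\kappa=1$, Eq. (2.6) shows that $\phi=2eZ^2/(\pi\rho^2)$ satisfies $\phi'+2(w-v)\phi=2w^2$. Differentiating the Riccati equation in $\kappa$ shows that $(1-\kappa\partial_\kappa)w$ at $\kappa=1$ solves the same equation. So its formal solution is $\sum(n+1)w_n$.

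These formal solutions are uniform asymptotic expansions. To see this, substitute the expansion of $v$ and let $w^{(N)}$ be the truncation below weight $N$. At $\kappa=1$ the difference $\delta=w-w^{(N)}$ obeys

$$
\delta'=-(w+w^{(N)}-2v)\,\delta+O(b^{-N}).
$$

Since $w>0$, the bracket exceeds $\frac12$ beyond some $b_0$ independent of $p_i$. The value $\delta(b_0)$ is uniformly bounded. Hence $\delta=O(b^{-N})$. The same argument applies to the linear equation for $\phi$.

For the density, we have $(\log\psi_2)'=w-v$. As $b\to\infty$, $R\to1$ at $\kappa=1$, so (A.3) gives $\psi_2(1)\mathrm e^{-B}\to g(1)/2$. Integrating from infinity, we arrive at

$$
\boxed{\;\frac{2e}{\pi\rho^2}\sim\frac1{Z^2}\sum_{n\ge0}(n+1)\,w_n[v],\qquad\log\frac{4\pi\rho}{m\,G_+(i)}\sim b+\log Z-\sum_{n\ge2}\int_b^\infty w_n[v]\,db\;} \tag{3.9}
$$

with $Z$ and $v$ from (3.7). Integration lowers the weight by one. Truncation below weight $N$ leaves an error $O(b^{-N})$, relative in the first formula, uniformly for $p_1,p_2\in[1,\infty]$.

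### 3.4 Perturbative series

It remains to eliminate $b$. By (2.3), $G_+(i)=\sqrt{\pi/2}\,\mathrm e^S$, where $S$ has the Stirling expansion

$$
S\sim\sum_{n\text{ odd}}S_n,\qquad S_1=\frac16\Big(\frac1P-\frac1{p_1}-\frac1{p_2}\Big).
$$

The term $S_n$ has degree $-n$ in the $p_i$. The remainder after the terms with $n<N$ is $O(\nu_+^N)$, which is $O(L_0^{-N})$ because $L_0<1/\nu_+$. We claim that

$$
S-\sum_{n\ge2}\int_b^\infty w_n[v]\,db\sim\sum_{n\ge1}H_n,\qquad H_n\in\mathcal A_n . \tag{3.10}
$$

There are three kinds of terms.

*Terms containing some $t_j$.* The $w_n$ with $n\geq2$ are the standard conserved densities of the mKdV hierarchy [20]. That is, $\partial_{t_j}w_n$ is the $b$-derivative of a differential polynomial. These terms therefore integrate to differential polynomials in $v_0$.

*The terms $w_n[v_0]$ with $n$ odd.* The sum $\hat w=\sum_{n\ge2}w_n$ obeys $\hat w'+2\hat w+\hat w^2=v^2-v'$. The odd-weight part of this equation reads $\hat w_{\rm odd}=-\frac12\partial_b\log(1+\hat w_{\rm even})$. These terms are again total derivatives.

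*The terms $w_{n+1}[v_0]$ with $n$ odd.* Since $w_{n+1}\in\Pi\mathcal A_{n+1}$ and $\Pi\,db=dL_0$, the integrand is an even Laurent polynomial in $L_0$. It has an odd primitive $H_n^0\in\mathcal A_n$. The integral gives $H_n^0(b)-H_n^0(\infty)$, and Appendix A proves

$$
H_n^0(\infty)=S_n . \tag{3.11}
$$

The boundary terms thus cancel the entire Stirling series, which proves (3.10).

Now define $x$ by $L_0(x)=1/\alpha$, and put $b=x+\Delta$. Small $\alpha$ forces $\rho$, and hence $b$, to be uniformly large. Comparing (1.1) with (3.9) and (3.10) gives

$$
\Delta+\log\frac{Z_0(x+\Delta)}{Z_0(x)}\sim\frac12-\sum_{n\ge1}H_n(x+\Delta)-\sum_{n\geq3}\ell_n(x+\Delta). \tag{3.12}
$$

The right side is bounded and the left side has slope at least one, so $\Delta$ is bounded. It follows that $L_0(b)=1/\alpha+O(1)$.

Because $\partial_b\mathcal A_n\subset\mathcal A_{n+1}$, Taylor's theorem solves (3.12) recursively:

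$$
\Delta=\frac12+\sum_{1\le n<N}\Delta_n(x)+O(\alpha^N),\qquad\Delta_n\in\mathcal A_n .
$$

Inserting this in the first formula of (3.9) expresses $2e/(\pi\rho^2\alpha)$ as $1$ plus elements of $\mathcal A_1,\dots,\mathcal A_{N-1}$ evaluated at $x$, with uniform error $O(\alpha^N)$. This proves (1.3). Appendix B carries out the first four steps.

## 4 Borel summation and non-perturbative terms

Fix $a=p_1/P\in(0,1)$ and $b/P>0$, and let $\lambda=P/2$, so that $z=\lambda\kappa$. Terms of weight $n$ scale as $\lambda^{-n}$, so (3.9) defines power series in $1/\lambda$. Set

$$
q=\frac{\mathrm e^{-4b/P}}{a^{2a}(1-a)^{2(1-a)}},\qquad d_j=a(1-a)\,j\binom{aj-1}{j-1}^2q^j,
$$

and define $y_\pm$ by the linear system

$$
y_\pm(z)=1\mp\sum_{j\ge1}\frac{d_j\,\Xi(j/\lambda)\,y_\pm(j)}{z+j}. \tag{4.1}
$$

*The series of the three quantities below are Borel summable along both imaginary directions. For $|\operatorname{Im}\lambda|$ larger than some $\Lambda$, their Borel sums are*

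$$
\begin{gathered}
\frac Z{G_+(0)}\to y_+(0),\qquad\frac{4\pi\rho\,\mathrm e^{-b}}{mG_+(0)G_+(i)}\to y_+(0)\,y_-(-\lambda),\\
\frac{2e\,G_+(0)^2}{\pi\rho^2}\to\frac1{y_+(0)^2}\,(1-z\partial_z)\frac{y_+(-z)}{y_-(-z)}\bigg|_{z=\lambda}.
\end{gathered}\tag{4.2}
$$

**Formal identity.** The function $\tau_0\mathrm e^{-2\kappa b}$ has residue $-d_j$ at $z=j$. Stirling's formula and the reflection formula show that $0\le d_j\le C\mathrm e^{-4bj/P}$, and that $\tau_0$ is bounded on the arcs $|z|=j+\frac12$ of the right sector.

Write the second column of the formal solution $Y_{\rm mid}$ as $(y_+(z),-y_-(z))^T$. Its first column is then $(y_+(-z),y_-(-z))^T$. By (2.8), each coefficient of the first column extends meromorphically, with poles only at $z=j$. The column tends to $(1,1)^T$ on the circles $|z|=j+\frac12$. Its partial fraction expansion is (4.1).

The large-$z$ expansion of this column gives the formal growing solution of (2.5), normalized at $b=\infty$. So (4.2) reproduces (3.9) as formal series.

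**Invertibility.** At $\Xi=1$, system (4.1) involves the operators $1\pm A$, with $A_{jk}=\sqrt{d_jd_k}/(j+k)$. The operator $A$ is compact and positive semidefinite, so $1+A$ is invertible.

For large $b$ we have $\|A\|<1$. If $\|A\|=1$ at some $b>0$, there would be an eigenvector with eigenvalue $1$ and non-negative entries. The model solution shows that $(\sqrt{d_j})_j$ lies in the range of $1-A$, so it would be orthogonal to this eigenvector. That is impossible, so $1-A$ is always invertible.

**Remainder bound.** Let $h(\kappa)=\Xi(\kappa)(1-\kappa)^{-l}$ with $l=0,1,2$. For $|\operatorname{Im}\lambda|>\Lambda\geq1$, the $N$-th Taylor remainder of $h$ at $\kappa=j/\lambda$ is at most

$$
C^N\,|j/\lambda|^N\,j^3\,4^{j/\Lambda}.
$$

For $|\kappa|\le\frac12$ this is Cauchy's estimate. For $|\kappa|>\frac12$ it follows from (3.1), $\Xi(-\kappa)=1/\Xi(\kappa)$ and $|\operatorname{Im}\kappa|\ge\Lambda/(4j)$.

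For large $\Lambda$, summing against $d_j$ gives a remainder at most $C^NN!\,|\lambda|^{-N}$, uniformly in each half-plane. Such bounds are preserved by products. They are also preserved by inverting an operator with invertible leading term, after increasing $\Lambda$. So they hold for the right sides of (4.2).

By the Nevanlinna–Sokal theorem [21], a function analytic in a half-plane with this bound is the Borel sum of its expansion. This proves the statement.

**Relation to Fateev's expansion.** Iterating (4.1) gives a series in the exponential $q$, with no powers of $1/B$. It is the Wiener–Hopf sum over the poles $\kappa=2j/P$. These terms look non-perturbative at fixed $p_i$, but together they are the Borel sum of perturbation theory.

The full Wiener–Hopf expansion at real $p_i$ has two further ingredients. One is the poles of $\Xi$ at $\kappa=2,4,\dots$. The other is the subtraction of the known vacuum energy [8, 22], which adds to $e$ the constant

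$$
\frac{m^2}4\,\frac{\sin(\pi p_1/2)\sin(\pi p_2/2)}{\sin(\pi P/2)}\;\longrightarrow\;\pm\frac{im^2}8\qquad(\operatorname{Im}\lambda\to\pm\infty).
$$

The renormalon term in Eq. (4.22) of [1] equals this limit once it is expressed through $m$. Its factor $1+4/p$ cancels against the normalization of the coupling used there.

We have kept $G_+(i)$ exact in (4.2). Its Stirling series has Borel singularities on the imaginary axis, so we do not claim that (1.3) itself is summable in these directions.

## 5 Comparison with known limits

**The undeformed model.** At $s=r=0$, Eqs. (1.4) and (B.1) give

$$
\varphi_{\rm PCM}=1+\frac\alpha2+\frac{\alpha^2}4+\Big(\frac5{16}-\frac{3\zeta(3)}{32}\Big)\alpha^3+\Big(\frac{53}{96}-\frac{9\zeta(3)}{64}\Big)\alpha^4+\dots
$$

This is the series obtained by Volin's method [1, 3, 4].

**First order in the deformation.** The parameter $p$ of [1] satisfies $2/p=-S_1$. The coupling $\alpha_\rho$ of their Section 3.2 is defined by the undeformed version of (1.1), with $\rho$ multiplied by $1+2/p$. Therefore

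$$
\alpha=\alpha_\rho+\frac2p\,\frac{\alpha_\rho^2}{1+\alpha_\rho/2}+O(p^{-2}).
$$

By (1.3), the coefficient of $1/p$ in $2e/(\pi\rho^2\alpha_\rho)$ is, to all orders,

$$
\frac{2\alpha_\rho}{1+\alpha_\rho/2}\,\frac{d}{d\alpha_\rho}\big(\alpha_\rho\varphi_{\rm PCM}(\alpha_\rho)\big)=2\alpha_\rho+\alpha_\rho^2+\alpha_\rho^3+\Big(2-\frac{3\zeta(3)}4\Big)\alpha_\rho^4+\dots
$$

This agrees with every term printed in Eq. (3.13) of [1]. The term $8/p$ in their Eq. (1.3) arises from the opposite sign of $2/p$ in their Eq. (1.2), and it is absent from the true expansion. The leading effect, for $1\ll\log(\rho/m)\ll p_i$, is

$$
\frac e{e_{\rm PCM}}\simeq1+\frac16\Big(\frac1{p_1^2}+\frac1{p_2^2}\Big)\log^2\frac\rho m .
$$

**Second order.** This order can be checked directly. At fixed $B$, (2.2) gives $K=K_{\rm PCM}-\epsilon+O(p_i^{-4})$, with $\epsilon=(p_1^{-2}+p_2^{-2})/12$. This rank-one perturbation changes $\log Z$ by $-\epsilon\langle1,T_B^{-1}1\rangle$. Since $\partial_B\langle1,T_B^{-1}1\rangle=2Z^2$,

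$$
\delta v=-2\epsilon Z_{\rm PCM}^2=-2\epsilon b-\frac{3\epsilon\zeta(3)}{16b^2}+\dots
$$

Expanding (2.4) and (3.7) instead gives $\delta\log Z=-\epsilon b^2+3\epsilon\zeta(3)/(16b)+\dots$, in agreement.

**The one-parameter model.** Take $p_1=\infty$ and $p_2$ fixed, and write $L_0=2p_2(1-\varepsilon)$. Equation (2.4) gives $b=\frac{p_2}{2\varepsilon}-\frac{p_2}4+\frac{p_2}2\log\frac2\varepsilon+O(\varepsilon)$. Let $h=de/d\rho$ and $t=\log(h/m)$. Then (3.9) gives

$$
e-h\rho=-\frac{h^2}{2\pi}L_0\big(1-2v_0+O(b^{-3})\big),\qquad t=b+\log\frac{G_+(i)}{4\sqrt{2p_2}}+O(1/b).
$$

Eliminating $b$,

$$
\begin{aligned}
e-h\rho&=-\frac{p_2h^2}\pi\Big[1-\frac{p_2}{2t}-\frac{p_2^2}4\frac{\log t}{t^2}+\frac{\tilde A}{t^2}+\dots\Big],\\
\tilde A&=\frac{p_2}2\Big[\log\Gamma\big(1+\tfrac{p_2}2\big)+\frac{p_2}2\Big(\frac32-\log2\Big)-1+\log\frac8\pi\Big].
\end{aligned}
$$

These are Eqs. (2.8)–(2.9) of [12], which were matched there to sigma-model perturbation theory. So (3.9) contains both of the limits that were found in [12] not to commute.

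## 6 Conclusions

The large-charge expansion of the bYB model is fixed by two ingredients. The one-loop RG trajectory carries all dependence on the deformation, and an mKdV flow with fixed times supplies the odd zeta values. Together they give the free energy to all orders, with one error bound for the PCM and its one- and two-parameter deformations.

Three questions remain open.

- We have not determined the Borel singularities off the imaginary axis, or their Stokes constants.
- The polynomials (1.4) could be compared with multi-loop sigma-model computations, after matching schemes.
- Other charge sectors and the deformed $O(N)$ models have kernels with a similar factorization, so the method may extend to them.

## Appendix A. The model problem

**Exact solution.** Put $\xi=(1-\nu_+^2L_0^2)/(1-\nu_-^2L_0^2)$. By (2.4), $\xi'/\xi=-2L_0/(p_1p_2)$. The integrated form of (2.4), which appears in (1.1), gives $\gamma^2\xi\,\mathrm e^{4b/P}\to1$ as $b\to\infty$, where $\gamma=(p_1/P)^{p_1/P}(p_2/P)^{p_2/P}$.

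In terms of $Q=Z_0\psi_2$, the model system reads $\psi_1=Q'/(\kappa Z_0)$ and

$$
(\xi\partial_\xi)^2Q=\frac{z^2-(z_1-z_2)^2\xi}{4(1-\xi)}\,Q . \tag{A.1}
$$

This is a hypergeometric equation. The same change of variable underlies Ginocchio's solvable potentials [18]. We define $\psi_0$ and $f_0$ by the solutions

$$
\begin{aligned}
Q_\psi&=\tfrac12\kappa p_1p_2\,\xi^{z/2}(1-\xi)\,{}_2F_1(1+z_1,1+z_2;2;1-\xi),\\
Q_f&=-g(0)\,\gamma^z\xi^{z/2}\,{}_2F_1(z_1,z_2;1+z;\xi).
\end{aligned}\tag{A.2}
$$

Gauss's connection formula reads $2Q_\psi=g_0(-\kappa)Q_f(\kappa)-g_0(\kappa)Q_f(-\kappa)$, which is (2.7). At $\kappa=0$ we have $\psi_0=(Z_0,0)^T$. For $\operatorname{Re}\kappa>0$ and $b\to\infty$,

$$
\mathrm e^{\kappa b}f_0\to(1,-1)^T,\qquad\mathrm e^{-\kappa b}\psi_0\to\tfrac12g_0(\kappa)\,(1,1)^T. \tag{A.3}
$$

**Uniform bounds.** The function $L_0$ is increasing and concave, with $L_0(0)=0$. So $v_0$ is decreasing and $0<v_0\le1/(2b)$.

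The components of $f_0$ solve $f''=(\kappa^2+v_0^2\pm v_0')f$, and $\int_b^\infty(v_0^2+|v_0'|)\le3/(4b)$. For $\operatorname{Re}\kappa\geq0$, the Volterra equation from infinity then gives, for each component,

$$
\big|\mathrm e^{\kappa b}f_0-(1,-1)^T\big|\le\exp\frac3{4|\kappa|b}-1 . \tag{A.4}
$$

This proves the bound on $f_0$ in (3.2) for $|\kappa|b\ge1$. For smaller $b$, integrate the first-order system down from $1/|\kappa|$. By Gronwall's inequality this costs a factor at most $\exp\int_b^{1/|\kappa|}(|\kappa|+v_0)\le\mathrm e\,(|\kappa|b)^{-1/2}$.

On the rays, $|\Gamma^*(-z)/\Gamma^*(z)|$ is continuous and non-zero, and tends to $1$ at both ends. By (2.3), $\tau_0$ is uniformly bounded. This completes (3.2).

To bound the derivatives of $v_0$, let $u_\pm=\nu_\pm^2L_0^2$ and $\beta_\pm=(1-u_\pm)/L_0$. Then

$$
v_0=\tfrac12(1-u_-)\beta_+,\qquad\beta_\pm'=-(1+u_\pm)\beta_+\beta_-,\qquad u_\pm'=4u_\pm v_0 .
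$$

Since $0<\beta_+\le\beta_-$, induction gives $|v_0^{(j)}|\le C_j\beta_+\beta_-^j$.

Put $y=bL_0/(p_1p_2)$. Concavity of $L_0$ gives $\beta_+/\beta_-=\xi\le\mathrm e^{-y}$, and so $b\beta_-=y/(1-\xi)\le1+y$. Hence $b^{j+1}|v_0^{(j)}|\le C_j(1+y)^{j+1}\mathrm e^{-y}$, which is uniformly bounded.

**Behaviour at large $\kappa$.** The function $L_0$ is odd and analytic in $b$. So $v_0^2+v_0'+\frac1{4b^2}$ and $v_0^2-v_0'-\frac3{4b^2}$ are even and analytic. The components of $\psi_0$ are thus regular solutions of Bessel equations perturbed by locally bounded potentials. The standard estimate for such solutions [23] gives, at fixed $b$ and for $\operatorname{Re}\kappa\ge0$,

$$
\psi_0=\sqrt b\,\big(I_0(\kappa b),I_1(\kappa b)\big)^T+o\big(|\kappa|^{-1/2}\mathrm e^{b\operatorname{Re}\kappa}\big).
$$

For $\pm\operatorname{Im}\kappa\geq0$ this means

$$
2\psi_0\mathrm e^{-\kappa b}/g_0=(1,1)^T\pm i\,\mathrm e^{-2\kappa b}(1,-1)^T+o(1).
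$$

In the middle sectors $\tau_0\to\pm i$, so the second term cancels against $\tau_0f_0\mathrm e^{-\kappa b}$. Together with (A.4), this proves $Y_0\to\sigma_1+\sigma_3$.

**Proof of (3.11).** By scaling, the limit $\kappa\to+\infty$ at fixed $b,p_i$ is equivalent to $\kappa=1$ with parameters $\kappa b,\kappa p_i$. The argument of Section 3.3, applied to the model, gives

$$
\log\big(\sqrt{2\pi\kappa}\,\mathrm e^{-\kappa b}\psi_{0,2}\big)\sim\sum_{n\ge1}\kappa^{-n}\Big(S_n-\int_b^\infty w_{n+1}[v_0]\,db\Big), \tag{A.5}
$$

with $S_n=0$ for even $n$.

On the other hand, Olver's theorem for a Bessel equation perturbed by an even analytic potential [24, Ch. 12] gives, uniformly for small $b>0$,

$$
\psi_{0,2}\sim\sqrt b\,\Big[I_1(\kappa b)\sum_j\frac{A_j(b^2)}{\kappa^{2j}}+\frac b\kappa I_2(\kappa b)\sum_j\frac{B_j(b^2)}{\kappa^{2j}}\Big].
$$

Here $A_j$ and $B_j$ are analytic at $0$. The normalization $\psi_{0,2}\simeq\kappa b^{3/2}/2$ at $b\to0$ fixes $A_j(0)=\delta_{j0}$.

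Inserting the large-argument series of $I_1$ and $I_2$ shows that the coefficient of $\kappa^{-n}$ in (A.5) has parity $(-1)^n$ in $b$. For odd $n$ this coefficient is $H_n^0(b)+S_n-H_n^0(\infty)$. Since $H_n^0(b)$ is odd, the constant must vanish.

## Appendix B. The first coefficients

Write $v$ for $v_0$, and let $U=v^2-v'$. Equation (3.8) gives

$$
w_1=v,\qquad w_2=\frac U2,\qquad w_3=-\frac{U'}4,\qquad w_4=\frac{U''-U^2}8 .
$$

Let $J_1$ and $J_3$ be the primitives of $v^2/2$ and $U^2$ that are odd in $L_0$. Then

$$
H_1=J_1-\frac v2,\qquad H_2=-\frac U4,\qquad H_3=\frac{U'-J_3}8,\qquad\ell_3=t_3\mathcal P_3 ,
$$

with $t_3=\zeta(3)/4$. Solving (3.12), with all functions now evaluated at $x$,

$$
\Delta_1=-J_1,\qquad\Delta_2=vJ_1-\frac{v'}8,\qquad\Delta_3=\frac{v''}{24}-\frac{v^2J_1}2+\frac{J_3}8-t_3\mathcal P_3 .
$$

Substitution in (3.9) gives

$$
\begin{aligned}
\alpha\varphi_1&=v,\qquad\qquad\alpha^2\varphi_2=2vJ_1-\tfrac34v',\\
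\alpha^3\varphi_3&=-v'J_1+\tfrac{11}{24}v''-\tfrac23v^3-2t_3\mathcal P_3,\\
\alpha^4\varphi_4&=(2v^2-v')J_1^2+\big(\tfrac34v''-\tfrac12vv'-v^3\big)J_1-\tfrac14vJ_3\\
&\quad-\tfrac{53}{192}v'''+\tfrac1{32}v'^2+\tfrac74v^2v'-\tfrac16v^4+t_3\mathcal P_3'.
\end{aligned}\tag{B.1}
$$

From (2.4),

$$
\begin{aligned}
v&=\tfrac12\alpha\Pi,& v'&=-\tfrac12\alpha^2\Pi\,(1+s-3r),\\
J_1&=-\tfrac18\alpha\big(1+s-\tfrac r3\big),& v''&=\alpha^3\Pi\,(1+s^2+2r-8sr+9r^2).
\end{aligned}
$$

Inserting these in (B.1) yields (1.4).
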